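\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\GL{{\sf{GL}}}
\def\End{{\sf{End}}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\norm}[1]{{\left\Vert#1\right\Vert}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\summary}[1]{\vspace{0.2cm}\begin{center}\begin{minipage}{12cm}{\sl #1}\end{minipage}\end{center}\vspace{0.2cm}}

\numberwithin{equation}{section}

\begin{document}

\title[Parabolic automorphisms: Betti maps and the minimum principle]
{Parabolic automorphisms of hyperk\"ahler manifolds: Betti maps and the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

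\begin{abstract}
Amerik and Cantat proved that the Betti map of a parabolic automorphism of a hyperk\"ahler manifold, acting along the fibers of a lagrangian fibration, has maximal rank. We deduce this from the $dd^c$-lemma and the fact that the complex hessian of a function is semi-positive at a minimum. The argument is the same for projective and non-projective manifolds. We also recover the growth rate of the iterates on the cohomology.

\vspace{0.1cm}

\noindent{\sc R\'esum\'e.} Nous d\'eduisons du principe du minimum un th\'eor\`eme d'Amerik et Cantat sur le rang des applications de Betti.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Parabolic automorphisms and their orbits}

\subsubsection{}
Throughout, $X$ is an irreducible hyperk\"ahler manifold: a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. We write $2g$ for its dimension and $q$ for its Beauville-Bogomolov form. On $H^{1,1}(X;\R)$, this form has signature $(1,h^{1,1}(X)-1)$ and is positive on K\"ahler classes. An automorphism $f$ of $X$ is {\bf parabolic} when some positive iterate of $f^*$ is unipotent and different from the identity on $H^2(X;\R)$.

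\subsubsection{}
A lagrangian fibration is a holomorphic surjection $\pi\colon X\to B$, with connected fibers, onto a normal projective variety of dimension $g$, whose smooth fibers are lagrangian tori (see~\cite{Mat}). Let $B^\circ$ be the set of smooth points of $B$ that are regular values of $\pi$. It is connected, and its complement is a proper algebraic subset of $B$. We set $X_b=\pi^{-1}(b)$ and $X_U=\pi^{-1}(U)$.

\subsubsection{}
Our purpose is to give a short proof of the main theorem of Amerik and Cantat~\cite[Theorem~A]{AC}. The terms used in its second assertion are defined in Section~\ref{par:betti}.

\begin{thmA}
Let $f$ be a parabolic automorphism of an irreducible hyperk\"ahler manifold $X$ of dimension $2g$, let $\pi\colon X\to B$ be an invariant lagrangian fibration, and let $k\geq 1$ satisfy $\pi\circ f^k=\pi$.
\begin{enumerate}[\rm (1)]
\item Given $1\leq p\leq g$ and any norm on $\End(H^{p,p}(X;\R))$, there is $c_p(f)>0$ such that, as $n\to+\infty$,
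$$\norm{(f^n)^*}_{H^{p,p}(X;\R)}=c_p(f)n^{2p}+O(n^{2p-1}).$$
\item The automorphism $f^k$ acts by translations on the fibers above $B^\circ$, and its translation vector has maximal variation.
\item For each integer $0\leq r\leq 2g$, the points $b\in B^\circ$ such that all orbit closures of $f^k$ in $X_b$ have real dimension $r$ form a dense subset of $B$ for the euclidean topology.
\end{enumerate}
\end{thmA}

In (3), the case $r=0$ concerns the fibers on which $f^k$ has finite order, and the case $r=2g$ those in which all orbits are dense.

As in~\cite{AC}, the fibration $\pi$ and the integer $k$ are part of the data. Their existence is a separate question: see the recent preprint~\cite{EM} for $\pi$, and \cite{LB} and \cite[Theorem~B]{AC} for $k$.

\subsection{Betti coordinates and the translation vector}\label{par:betti}

\subsubsection{}
Take a ball $U\subset B^\circ$, a holomorphic section of $\pi$ above $U$, and a basis of $H_1(X_U;\Z)$. The section gives an origin to each torus $X_u$, and the basis then identifies the group $X_u$ with $\R^{2g}/\Z^{2g}$. The result is a real analytic diffeomorphism $X_U\simeq U\times \R^{2g}/\Z^{2g}$, whose components $(u,x)$ are the {\bf Betti coordinates}. Automorphisms of complex tori are affine, so in these coordinates
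\begin{equation}\label{eq:affine}
f^k(u,x)=(u,Ax+t(u)),
\end{equation}
where $A\in\GL_{2g}(\Z)$ and $t\colon U\to\R^{2g}$ is real analytic. As $B^\circ$ is connected, the conjugacy class of $A$ is independent of all choices.

\subsubsection{}
To say that $f^k$ acts by translations means that $A=\Id$. In that case $t$ is called the {\bf translation vector}, or Betti map, of $f^k$. Other choices modify it locally by an element of $\GL_{2g}(\Z)\ltimes\Z^{2g}$, so the points where $Dt$ is not invertible form a well defined real analytic subset of $B^\circ$. One says that $t$ has {\bf maximal variation} if its generic rank is $2g$, that is, if this subset has empty interior. By analytic continuation, it suffices that $Dt$ be invertible at one point of $B^\circ$.

\subsection{Earlier proofs}

\subsubsection{}
For surfaces, we refer to~\cite{Can,CD}. In all dimensions, the density of the orbits in almost every fiber is due to Amerik and Verbitsky~\cite{AV}. For projective $X$, maximal variation can be extracted from the general theory of Betti maps~\cite{ACZ,Gao}, which rests on functional transcendence, together with results of Bakker~\cite{Bak} and Voisin~\cite{Voi}; see~\cite[\S 1.3]{AC}.

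\subsubsection{}
The proof of Amerik and Cantat avoids functional transcendence. Assuming that $X$ is projective and that the variation is not maximal, they bound the volumes of the iterates of a multisection above compact subsets of $B^\circ$. The main step is to extend this bound across the singular fibers. For this they make a base change, introduce a fiberwise multiplication map, and apply a theorem of Gauthier and Vigny~\cite{GV} on Green currents of families of polarized endomorphisms. The global bound contradicts the growth on $H^{g,g}(X;\R)$, which they obtain from Verbitsky's theorem~\cite{Ver}. The non-projective case is then reduced to the projective one by degenerate twistor deformations and Huybrechts' projectivity criterion.

\subsection{Strategy of proof}

\subsubsection{}
We keep from~\cite{AC} the idea of comparing growth in cohomology with growth in Betti coordinates, and the deduction of (3) from (2). However, we make the comparison for $(1,1)$-forms, and only at one point for each iterate.

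Let $\eta$ be the pull-back by $\pi$ of a Fubini-Study form. For a suitable iterate $F$ of $f$ and a K\"ahler form $\kappa$, a telescoping sum gives
$$
(F^n)^*\kappa+(F^{-n})^*\kappa=2\kappa+n^2(\eta+dd^c\varphi_n)
$$
with uniformly bounded functions $\varphi_n$. At a minimum of $\varphi_n$, the left-hand side is at least $n^2\eta$. A logarithmic barrier keeps the minimum away from the singular fibers, at the cost of a factor $2$. At that point, every vector which is not tangent to the fiber is stretched at rate $n$, and this forces $Dt$ to be injective. No volume estimate, current, multisection or deformation is needed.

Assertion~(1) plays no role in this argument. For a norm adapted to $f$, it follows from the expansion of one intersection number. The passage to arbitrary norms is made in the Appendix, which is the only place where the structure of the cohomology ring of $X$ is used.

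\subsubsection{}
Both ingredients have a history. Summing potentials along orbits is the usual way to construct Green currents (see~\cite{DS}), and Filip and Tosatti~\cite{FT} obtained much finer estimates on potentials for parabolic automorphisms of K3 surfaces. Adding a logarithmic pole before applying the maximum principle is known in K\"ahler geometry as Tsuji's trick~\cite{Tsu}. The contribution of this note is to combine them to control the rank of the Betti map.

\section{K\"ahler forms under iteration}

\summary{We compute the pull-backs of a K\"ahler form by the iterates of $f$, first in cohomology and then as differential forms.}

\subsection{Cohomology classes}\label{par:classes}
Embed $B$ in a projective space, with homogeneous coordinates $z$ and Fubini-Study form $\omega_{FS}=dd^c\log\norm{z}^2$. Set
$$\eta=\pi^*\omega_{FS},\qquad h=[\eta].$$
The form $\eta$ is smooth and semi-positive on $X$, of rank $g$ above $B^\circ$. Hence $h$ is nef and non-zero.

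Let $F=f^m$, where $m$ is a positive multiple of $k$ such that $F^*$ is unipotent on $H^2(X;\R)$. Then $F^*\eta=\eta$. Fix a K\"ahler form $\kappa$ on $X$ and set $\kappa_n=(F^n)^*\kappa$ for $n\in\Z$. The following description of $F^*$ is classical.

\begin{lem}\label{lem:classes}
The class $h$ is isotropic and fixed by $f^*$, and $F^*-\Id$ maps each term of the flag $H^{1,1}(X;\R)\supset h^\perp\supset\R h\supset\{0\}$ into the next one. After multiplying $\kappa$ by a positive constant, there is a class $a\in H^{1,1}(X;\R)$ such that
\begin{equation}\label{eq:classes}
[\kappa_n]=[\kappa]+na+\frac{n^2}{2}h\qquad\text{for all } n\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Set $V=H^{1,1}(X;\R)$ and $\nu=F^*-\Id\in\End(V)$. Being unipotent, $F^*$ is trivial on the lines $H^{2,0}(X)$ and $H^{0,2}(X)$, so $\nu\neq 0$.

A unipotent isometry of a definite quadratic space is the identity. Thus $F^*$ fixes no $v\in V$ with $q(v,v)>0$, since it would also be trivial on $v^\perp$. In particular $\nu[\kappa]\neq0$, and the fixed nef class $h$ is isotropic. Likewise, $F^*$ is trivial on the negative definite space $h^\perp/\R h$, so $\nu(h^\perp)\subset\R h$. Finally, $\nu(V)\subset h^\perp$ because $F^*$ is an isometry fixing $h$.

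It follows that $\nu^3=0$ and $\nu^2[\kappa]=ch$ for some $c\in\R$, whence
$$[\kappa_n]=[\kappa]+n\,\nu[\kappa]+\frac{n(n-1)}{2}\,ch\qquad(n\in\Z).$$
These classes are K\"ahler, and the nef cone contains no line. Dividing by $n^2$, we get $c\geq0$. If $c$ were $0$, both $\nu[\kappa]$ and $-\nu[\kappa]$ would be nef. So $c>0$, and we rescale $\kappa$ to have $c=1$. This gives~\eqref{eq:classes} with $a=\nu[\kappa]-h/2$.

Since $f^*$ preserves the line $\nu^2(V)=\R h$ and the nef cone, it multiplies $h$ by a positive number. This number is $1$ because $(f^k)^*h=h$.
\end{proof}

\subsection{The action on the fibers}\label{par:fibers}
Restrict~\eqref{eq:classes} to a torus $X_b$, $b\in B^\circ$. Real $(1,1)$-classes on $X_b$ are hermitian forms on its Lie algebra, and $([\kappa]+na)_{\vert X_b}$ is positive definite for every $n\in\Z$. Therefore $a_{\vert X_b}=0$. The linear part of $F_{\vert X_b}$ thus preserves the positive definite form $[\kappa]_{\vert X_b}$. As it also preserves a lattice, it has finite order.

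From now on, we replace $m$ by a multiple and rescale $\kappa$ accordingly, so that $A^{m/k}=\Id$. In Betti coordinates, \eqref{eq:affine} gives
\begin{equation}\label{eq:translation}
F^n(u,x)=(u,x+n\tau(u)),\quad\text{where}\quad \tau=(\Id+A+\cdots+A^{m/k-1})\,t.
\end{equation}

\subsection{Bounded potentials}

\begin{lem}\label{lem:potentials}
There are a constant $M$ and smooth functions $\varphi_n\colon X\to[-M,M]$ such that, for every $n\geq1$,
$$\kappa_n+\kappa_{-n}=2\kappa+n^2(\eta+dd^c\varphi_n).$$
\end{lem}

\begin{proof}
By~\eqref{eq:classes} and the $dd^c$-lemma, $\kappa_1-2\kappa_0+\kappa_{-1}=\eta+dd^c\varphi$ for some smooth function $\varphi\colon X\to\R$. Pulling back by $F^j$, we obtain
$$\kappa_{j+1}-2\kappa_j+\kappa_{j-1}=\eta+dd^c(\varphi\circ F^j).$$
Multiply by $n-\abs{j}$ and sum over $\abs{j}<n$. The left-hand side telescopes to $\kappa_n-2\kappa_0+\kappa_{-n}$, and the weights add up to $n^2$. So we can take
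$$\varphi_n=\frac1{n^2}\sum_{\abs{j}<n}(n-\abs{j})\,\varphi\circ F^j$$
and $M=\max_X\abs{\varphi}$.
\end{proof}

\section{Maximal variation and the minimum principle}

\summary{We find points, far from the singular fibers, at which $\kappa_n+\kappa_{-n}$ is large. Reading this in Betti coordinates gives a point where $D\tau$ is invertible.}

\subsection{The barrier}

\begin{lem}\label{lem:minimum}
There are a compact set $K\subset\pi^{-1}(B^\circ)$ and points $y_n\in K$, $n\geq 1$, such that
$$\kappa_n+\kappa_{-n}\geq\frac{n^2}{2}\,\eta\quad\text{at } y_n.$$
\end{lem}

\begin{proof}
Choose a homogeneous polynomial $P$, of degree $d\geq1$, that vanishes on $B\setminus B^\circ$ but not on all of $B$. On $X'=\pi^{-1}(\{P\neq0\})\subset\pi^{-1}(B^\circ)$, consider
$$\psi=\Big(\log\frac{\norm{z}}{\abs{P(z)}^{1/d}}\Big)\circ\pi.$$
This function is smooth and satisfies $dd^c\psi=\eta/2$. It tends to $+\infty$ along $X\setminus X'$, so its sublevel sets are compact. Hence $\varphi_n+\psi$ reaches its minimum at some $y_n\in X'$. Since $\abs{\varphi_n}\leq M$, this point belongs to the compact set
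$$K=\{y\in X'\; ;\; \psi(y)\leq\min\psi+2M\}.$$
At $y_n$ we have $dd^c(\varphi_n+\psi)\geq0$, that is, $dd^c\varphi_n\geq-\eta/2$. Now apply Lemma~\ref{lem:potentials}.
\end{proof}

\subsection{The rank of the translation vector}

\begin{pro}\label{pro:rank}
The differential of $\tau$ is invertible at some point of $B^\circ$.
\end{pro}

\begin{proof}
Along a subsequence, the points $b_n=\pi(y_n)$ converge to some $b\in B^\circ$. Take Betti coordinates above a ball $U\subset\R^{2g}$ centered at $b$. Given $w\in\R^{2g}$, let $v_n$ be the tangent vector at $y_n$ with coordinates $(w,0)$. By~\eqref{eq:translation},
$$DF^{\pm n}(v_n)=\big(w,\pm n\,D\tau_{b_n}(w)\big).$$
Evaluate the inequality of Lemma~\ref{lem:minimum} on the pair $(v_n,Jv_n)$, where $J$ is the complex structure of $X$. Since $F$ and $\pi$ are holomorphic, we get
$$\norm{DF^n(v_n)}_\kappa^2+\norm{DF^{-n}(v_n)}_\kappa^2\geq\frac{n^2}{2}\norm{D\pi(v_n)}^2_{\omega_{FS}}.$$
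The points $F^{\pm n}(y_n)$ lie above $b_n$. Over a compact neighborhood of $b$ in $U$, the metrics $\kappa$ and $\omega_{FS}$ are comparable to the euclidean metrics of $U\times\R^{2g}/\Z^{2g}$ and of $U$. Hence there is $\varepsilon>0$ such that, for all large $n$ in the subsequence,
$$\abs{w}^2+n^2\abs{D\tau_{b_n}(w)}^2\geq\varepsilon\, n^2\abs{w}^2.$$
Dividing by $n^2$ and passing to the limit gives $\abs{D\tau_b(w)}^2\geq\varepsilon\abs{w}^2$. So $D\tau_b$ is an injective endomorphism of $\R^{2g}$.
\end{proof}

\section{Growth on the cohomology}\label{par:growth}

\summary{We read the growth of $(f^n)^*$ on $H^{p,p}(X;\R)$ off Equation~\eqref{eq:classes}.}

Write $f^*=S\exp(N)$ for the Jordan decomposition of $f^*$ on $H^*(X;\R)$: the operator $S$ is semi-simple, $N$ is nilpotent, and both are polynomials in $f^*$.

\begin{pro}\label{pro:growth}
Let $1\leq p\leq g$. On $H^{p,p}(X;\R)$, the group generated by $S$ is bounded, the operator $L_p=N^{2p}/(2p)!$ is not zero, and
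\begin{equation}\label{eq:expansion}
(f^n)^*=n^{2p}S^nL_p+O(n^{2p-1}).
\end{equation}
\end{pro}

\begin{proof}
Set $\delta(n)=\int_X\kappa_n^p\wedge\kappa^{2g-p}$. We recall the standard comparison of $\delta(n)$ with the norm of $(F^n)^*$. Let $\alpha$ and $\beta$ be real closed forms of bidegrees $(p,p)$ and $(2g-p,2g-p)$. For $C$ large, the forms $C\kappa^p\pm\alpha$ and $C\kappa^{2g-p}\pm\beta$ are strongly positive. This property is stable under holomorphic pull-backs and products~\cite[\S III.1]{Dem}, so
$$\Big\vert\int_X(F^n)^*\alpha\wedge\beta\Big\vert\leq C^2\delta(n).$$
By Poincar\'e duality, $\norm{(F^n)^*}_{H^{p,p}(X;\R)}=O(\delta(n))$. The reverse bound holds because $\delta(n)$ is a matrix coefficient of $(F^n)^*$.

By~\eqref{eq:classes}, $\delta$ is a polynomial of degree at most $2p$, in which the coefficient of $n^{2p}$ is $2^{-p}\int_X\eta^p\wedge\kappa^{2g-p}$. This number is positive, because $\eta$ is semi-positive of generic rank $g\geq p$. Therefore the norms of $(F^n)^*$, and hence those of $(f^n)^*$, are comparable to $n^{2p}$ as $n\to\pm\infty$.

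Consequently, the eigenvalues of $f^*$ on $H^{p,p}(X;\R)$ have modulus $1$, and $(S^n)_{n\in\Z}$ is bounded on this space. The polynomial $\exp(nN)=S^{-n}(f^n)^*$ then has degree exactly $2p$, which is our claim.
\end{proof}

\section{Proof of Theorem A}

\summary{We assemble the previous results.}

\subsection{Assertion (1)}
By Proposition~\ref{pro:growth}, $S$ preserves a norm on $H^{p,p}(X;\R)$. For the associated operator norm, \eqref{eq:expansion} gives Assertion~(1) with $c_p(f)=\norm{L_p}$. Lemma~\ref{lem:line} of the Appendix shows that $SL_p=L_p$, so the same formula holds for every norm.

\subsection{Assertion (2)}
By Proposition~\ref{pro:rank} and Equation~\eqref{eq:translation}, the matrices $Dt_b$ and $\Id+A+\cdots+A^{m/k-1}$ are invertible for some $b\in B^\circ$. The product of the second one with $A-\Id$ is $A^{m/k}-\Id=0$. Thus $A=\Id$, so $f^k$ acts by translations, and $t$ has maximal variation.

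\subsection{Assertion (3)}
Let $E_r\subset\R^{2g}$ be the set of vectors $\theta$ such that $1,\theta_1,\ldots,\theta_r$ are linearly independent over $\Q$ and $\theta_{r+1},\ldots,\theta_{2g}$ are rational. This set is dense. By Kronecker's theorem, the closure of $\Z\theta$ in $\R^{2g}/\Z^{2g}$ has dimension $r$ for each $\theta\in E_r$.

By Assertion~(2), any non-empty open subset of $B$ contains a ball $U\subset B^\circ$ on which $t$ is a local diffeomorphism. Then $t(b)\in E_r$ for some $b\in U$. The orbit closures of $f^k$ in $X_b$ are the translates of the closure of $\Z t(b)$, so they all have dimension $r$. \qed

\section{Appendix}

\subsection{The Looijenga-Lunts-Verbitsky algebra}
To remove the factor $S^n$ from~\eqref{eq:expansion} we use two classical facts.
\begin{enumerate}[\rm (a)]
\item $H^{2p,0}(X)=\C[\sigma]^p$ for $0\leq p\leq g$ (see~\cite{Bea}).
\item There is a Lie algebra $\g$ of degree-preserving derivations of $H^*(X;\R)$, normalized by all automorphisms of this graded algebra, such that restriction to $H^2$ is an isomorphism $\g\to\mathfrak{so}(H^2(X;\R),q)$. Its complexification $\g_\C$ contains the operator $W$ which multiplies $H^{r,s}(X)$ by $(r-s)/2$.
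\end{enumerate}
In (b), $\g$ is the semi-simple part of the degree $0$ component of the Lie algebra generated by the Lefschetz operators and their duals; see \cite[\S4]{LL}, \cite{Ver}, or the account in \cite[\S2]{GKLR}.

\subsection{The leading term}
The next proof adapts two known arguments: the exchange of $h$ and $[\sigma]$, used by Shen and Yin~\cite{SY}, and Soldatenkov's observation~\cite{Sol} that logarithms of unipotent monodromy operators belong to $\g$.

\begin{lem}\label{lem:line}
For $1\leq p\leq g$, the operator $N^{2p}$ maps $H^{2p}(X;\R)$ into $\R h^p$. In particular, $SL_p=L_p$.
\end{lem}

\begin{proof}
On $H^2(X;\C)$ we have $N=\frac1m\log F^*$. So $N$ is skew-symmetric for $q$ and vanishes on $H^{2,0}\oplus H^{0,2}$. By Lemma~\ref{lem:classes}, it maps each term of the flag $H^2(X;\C)\supset h^\perp\supset\C h\supset\{0\}$ into the next one. Let $N'\in\g$ be the element which agrees with $N$ on $H^2$.

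The connected group ${\sf SO}(H^2(X;\C),q)$ is transitive on non-zero isotropic vectors. Hence some ring automorphism $\gamma$ in the group generated by $\exp(\g_\C)$ sends $h$ to $[\sigma]$. The element $T=\gamma N'\gamma^{-1}$ of $\g_\C$ kills $[\sigma]$ and maps $H^{1,1}$ into $\C[\sigma]$. Moreover $T[\bar\sigma]$ is orthogonal to $[\sigma]$ and, by skew-symmetry, to $[\bar\sigma]$, so it lies in $H^{1,1}$. Thus $[W,T]=T$ on $H^2$, and therefore in $\g_\C$. This means that $T$ maps each $H^{r,s}$ into $H^{r+1,s-1}$. So $T$ is nilpotent and, by~(a), $T^{2p}(H^{2p})\subset\C[\sigma]^p$. Conjugating back, $N'$ is nilpotent and $(N')^{2p}(H^{2p})\subset\C h^p$.

It remains to see that $N=N'$. The automorphisms of the graded algebra $H^*(X;\R)$ form an algebraic group, which therefore contains the unipotent part $\exp(N)$ of $f^*$. By~(b), $N'$ commutes with $\exp(N)$ and with $W$, because it does so on $H^2$. Hence $R=\exp(N)\exp(-N')$ is a unipotent automorphism of the real cohomology algebra which preserves the Hodge decomposition and fixes $[\kappa]$. It must preserve the positive definite Hodge-Riemann inner product determined by these data, so $R=\Id$ and $N=N'$.

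Finally, $S$ fixes $h^p$ because $f^*$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} E.~Amerik and S.~Cantat, \emph{Parabolic automorphisms of hyperk\"ahler manifolds: Orbits and Betti maps}, arXiv:2502.01149 (2025).

\bibitem{AV} E.~Amerik and M.~Verbitsky, \emph{Parabolic automorphisms of hyperk\"ahler manifolds}, J. Math. Pures Appl. 179 (2023).

\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, \emph{The Betti map associated to a section of an abelian scheme} (with an appendix by Z.~Gao), Invent. Math. 222 (2020).

\bibitem{Bak} B.~Bakker, \emph{A short proof of a conjecture of Matsushita}, Adv. Math.

\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{Can} S.~Cantat, \emph{Sur la dynamique du groupe d'automorphismes des surfaces K3}, Transform. Groups 6 (2001).

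\bibitem{CD} S.~Cantat and R.~Dujardin, \emph{Invariant measures for large automorphism groups of projective surfaces}, Transform. Groups.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book (2012).

\bibitem{DS} T.-C.~Dinh and N.~Sibony, \emph{Green currents for holomorphic automorphisms of compact K\"ahler manifolds}, J. Amer. Math. Soc. 18 (2005).

\bibitem{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277 (2026).

\bibitem{FT} S.~Filip and V.~Tosatti, \emph{Canonical currents and heights for K3 surfaces}, Camb. J. Math. 11 (2023).

\bibitem{Gao} Z.~Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. 156 (2020).

\bibitem{GV} T.~Gauthier and G.~Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, arXiv:1912.07907.

\bibitem{GKLR} M.~Green, Y.-J.~Kim, R.~Laza, and C.~Robles, \emph{The LLV decomposition of hyper-K\"ahler cohomology}, Math. Ann. 382 (2022).

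\bibitem{LB} F.~Lo Bianco, \emph{An application of $p$-adic integration to the dynamics of a birational transformation preserving a fibration}, preprint.

\bibitem{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem{Mat} D.~Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology 38 (1999); Addendum, Topology 40 (2001).

\bibitem{SY} J.~Shen and Q.~Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, Duke Math. J. 171 (2022).

\bibitem{Sol} A.~Soldatenkov, \emph{Limit mixed Hodge structures of hyperk\"ahler manifolds}, Mosc. Math. J. 20 (2020).

\bibitem{Tsu} H.~Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).

\bibitem{Ver} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

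\bibitem{Voi} C.~Voisin, \emph{Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, in Geometry of Moduli, Abel Symp. 14, Springer (2018).

\end{thebibliography}

\end{document}
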